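\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\outp}{\mathsf{out}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\title{Random Oracles, Ideal Ciphers, and the Limits of Stateless Simulation}
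\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equivalence of the random oracle and ideal cipher models is a basic theorem of provable security, but it applies only to games with a single adversary. Games with several stages call for \emph{reset indifferentiability}, in which the simulator cannot keep state. Zhandry (ASIACRYPT 2021) showed that ideal ciphers imply fixed-size random oracles under the weak form of this notion, and the converse was left open.

Our main result is that no block cipher built from a random oracle is weakly reset indifferentiable from an ideal cipher. This holds for an oracle of any size and for any polynomial number of calls. The distinguisher is efficient and resets the simulator once, while the simulator may be quantum and computationally unbounded.

We also study constructions that fail to be permutations on some oracles, against distinguishers limited only in their number of queries. No such construction on $n$-bit blocks has simulation error $2^{-\Omega(n)}$. If its calls are domain separated, every classical stateless simulator making $2^{(1/2-\eps)n}$ queries per call is detected with advantage $1-o(1)$.
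\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and Motivation}

Many cryptographic schemes are analyzed by replacing a hash function with a random oracle, or a block cipher with an ideal cipher. It is natural to ask whether the choice between these two idealizations matters. The standard way to compare them is \emph{indifferentiability} \cite{MRH04}. One builds the first primitive from the second, and exhibits a simulator that produces a consistent view of the second when given only the first. In this sense ideal ciphers imply random oracles \cite{CDMP05}. Conversely, the Feistel network turns a random oracle into an ideal cipher \cite{CHK16}, and eight rounds suffice \cite{DS16}.

Ristenpart, Shacham, and Shrimpton \cite{RSS11} discovered that these theorems have a limited reach. In many security games, such as those for deterministic encryption and storage auditing, the adversary runs in several stages that cannot communicate freely. A simulator that remembers earlier queries cannot be split among the stages. They introduced \emph{reset indifferentiability} to obtain a composition theorem for such games.

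\begin{remark}[Weak and strong reset indifferentiability]
The distinguisher may erase the memory of the simulator at any time. The \emph{strong} notion asks for one simulator that works against all distinguishers. The \emph{weak} notion lets the simulator depend on the distinguisher, and is still enough for composition. A lower bound for the weak notion therefore needs one fixed distinguisher that defeats all simulators, including those that make far more queries than it does. See Section~\ref{sec:prelim} for the definitions.
\end{remark}

The first results on the notion were negative: it does not permit domain extension \cite{RSS11,LAMP12,DGHM13}. Baecher, Brzuska, and Mittelbach \cite{BBM13} proved that under the strong notion two idealized models are either equivalent or incomparable, and deduced that random oracles and ideal ciphers are incomparable. Zhandry \cite{Zha21} then showed that the weak notion behaves differently. Domain extension remains impossible, but domains can be shrunk, and ideal ciphers do imply fixed-size random oracles. His results carry over to quantum adversaries. Carolan, Poremba, and Zhandry \cite{CPZ24} later used stateless simulators with shared randomness to obtain security against preprocessing.

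This work leaves open the direction that the Feistel network provides in the single-stage setting:
\begin{center}
\emph{Can a random oracle be turned into an ideal cipher under weak reset indifferentiability?}
\end{center}
The lower bounds for domain extension compare the sizes of two tables. They give no obstruction once the table of the oracle is larger than that of the cipher, as it is for the swap-or-not shuffle \cite{HMR12} with sufficiently many independent round functions. We show that there is a different obstruction, which does not depend on size.

\subsection{Results}

Let $N=2^n$, where $n$ is the block length. A \emph{construction} is a pair of oracle algorithms $(F,G)$ for encryption and decryption. It is a \emph{cipher} if $F^H$ is a permutation for every oracle $H$. This is the usual correctness requirement for a block cipher, and Feistel networks and swap-or-not satisfy it. We obtain the following.
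\begin{enumerate}
\item The answer to the question above is negative for all ciphers, both classically and quantumly.
\item Giving up perfect correctness does not allow exponentially small simulation error. For domain-separated constructions it does not even allow constant error.
\end{enumerate}
We now state these results precisely. Throughout, $q$ counts the oracle bits read by the construction, and $t$ counts the queries made by the simulator in one call.

\subsubsection{Ciphers}

\begin{theorem}[No stateless simulation of a cipher]\label{thm:cipher}
Let $F$ be a $q$-query cipher. Let $D$ be the distinguisher that evaluates $F$ on a random input using the public oracle, and accepts if the result agrees with the encryption oracle. Let $S$ be a $t$-query stateless simulator.
\begin{enumerate}
\item If $S$ is classical and $32(qt+1)^2\le N$, then $\Adv(D,S)\ge 1/(2(qt+1))$.
\item If $S$ is quantum and $q^2t^3\le c\sqrt N$, then $\Adv(D,S)\ge (52qt^2)^{-2}$. Here $c>0$ is an absolute constant.
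\end{enumerate}
\end{theorem}

\begin{corollary}[Separation of the two models]\label{cor:main}
No polynomial-query cipher in the random oracle model is weakly reset indifferentiable from an ideal cipher, classically or quantumly. This remains true if the distinguisher may reset the simulator only once.
\end{corollary}

Together with \cite{Zha21}, this shows that under weak reset indifferentiability ideal ciphers are strictly stronger than random oracles of the same block length.

\subsubsection{Constructions with Imperfect Correctness}

Indifferentiability by itself forces decryption to be correct only with high probability over the oracle. One might hope to exploit this, and for a permutation without an inverse one can: a random function is indistinguishable from a random permutation and has a trivial stateless simulator. Any lower bound for imperfect constructions must therefore use the decryption algorithm. The next two theorems do so. Their distinguishers make polynomially many queries but are computationally unbounded.

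\begin{theorem}[Arbitrary constructions]\label{thm:general}
Let $0<\eps\le1/2$, and let $(F,G)$ be any polynomial-query construction. There is a polynomial-query distinguisher $D$ such that, for all sufficiently large $n$, every classical stateless simulator $S$ with $t\le N^{\eps/8}$ satisfies $\Adv(D,S)\ge N^{-\eps}$.
\end{theorem}

In particular, there is no security bound of the customary form $\mathrm{poly}(\text{number of queries})/2^{\Omega(n)}$.

Call a construction \emph{domain separated} if the domain of the oracle is partitioned into sets $Z_1,\dots,Z_q$ so that the $i$-th query of $F$ always lies in $Z_i$. This is the case when each round has its own round function.

\begin{theorem}[Domain-separated constructions]\label{thm:separated}
Let $0<\eps\le1/2$, and let $(F,G)$ be a domain-separated polynomial-query construction. There is a polynomial-query distinguisher $D$ such that every classical stateless simulator $S$ with $t\le N^{1/2-\eps}$ satisfies $\Adv(D,S)=1-o(1)$.
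\end{theorem}

\begin{remark}[What is not proved]
For imperfect constructions our results are incomplete. They do not exclude a construction that is neither a cipher nor domain separated and whose simulation error is negligible but not exponentially small. Also, Theorems~\ref{thm:general} and~\ref{thm:separated} do not address time-bounded distinguishers or quantum simulators. Corollary~\ref{cor:main} has none of these limitations.
\end{remark}

\subsection{Techniques}

\paragraph{Ciphers (Theorem~\ref{thm:cipher}).}
A stateless simulator computes each oracle bit from a few pairs $(x,\pi(x))$ of the ideal permutation $\pi$. Erase one random pair and run the simulator anyway. The resulting oracle is corrupted, but the cipher built from it is still a permutation, and only a few of its values have changed. The missing value $\pi(x)$ must then be taken by one of the few affected inputs. We reach it from $x$ by cycle walking \cite{BR02}, alternating between the corrupted cipher and $\pi^{-1}$. This recovers the erased value with few queries, which is impossible. The underlying principle, that a local rearrangement cannot absorb an unmatched element, is reminiscent of the index of a reversible cellular automaton \cite{GNVW12}.

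\paragraph{Arbitrary constructions (Theorems~\ref{thm:general} and~\ref{thm:separated}).}
An imperfect construction may simply fail on the corrupted oracle, so we argue differently. Let Alice encrypt $x$ while Bob decrypts $y=\pi(x)$. In the $j$-th hybrid, Bob makes $j$ queries and then Alice runs to completion. An observer keeps track of their common queries by learning the likely ones, in the manner of Impagliazzo and Rudich \cite{IR89} and Barak and Mahmoody \cite{BM09}. It receives a hint whenever a common query takes it by surprise.

Now let the simulator provide the oracle. For $j=1$, the observer first encounters a position that identifies $y$. When Bob has finished, it first encounters a position that identifies $x$. Hence some two adjacent hybrids together identify both, and their hints carry about $2n$ bits. Passing between the two orders of running a pair of decision trees, one query at a time, is also the hybrid behind the order-swapping lemma of Korten, Li, Oliveira, and Ren \cite{KLOR26}. There all the hybrids agree with high probability; here the two ends disagree.

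With a random oracle, independent inputs match with probability only $1/N$. We show that the hints then carry about $n$ bits, plus whatever the observer gains by predicting oracle bits. For domain-separated constructions this gain is negligible, and we have a contradiction. In general we bound it by about $n$ further bits. The simulator can then pass only by making highly predictable oracle bits much more common than they should be, and a second test detects this.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Oracles and constructions.}
We identify $[N]$ with $\{0,1\}^n$. A random oracle is a uniformly random function $H\colon Z\to\{-1,1\}$, where $Z$ is a finite set of \emph{positions} of arbitrary size. An oracle with longer outputs is read one bit at a time, with a separate call for each bit. A \emph{$q$-query construction} is a pair of deterministic oracle algorithms computing maps $F^H,G^H\colon[N]\to[N]$. By padding, each queries exactly $q\ge1$ distinct positions.

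An ideal cipher provides an independent random permutation, with its inverse, for each key. Our distinguishers use a single key. The other permutations can be included in the randomness of the simulator, so we consider one random permutation $\pi$ of $[N]$.

\begin{definition}[Stateless simulators]
A \emph{$t$-query stateless simulator} $S$, with $t\ge1$, has a classical random string $r$ of arbitrary length. The string is sampled once and shared by all calls. On input $z\in Z$, the simulator uses $r$ and fresh coins, makes at most $t$ queries to $\pi$ and $\pi^{-1}$, and outputs a value in $\{-1,1\}$. It is \emph{quantum} if these queries may be made in superposition. The advantage of a distinguisher $D$ is
\[
\Adv(D,S)=\Pr\bigl[D^{F^H,\,G^H,\,H}\text{ accepts}\bigr]-\Pr\bigl[D^{\pi,\,\pi^{-1},\,S}\text{ accepts}\bigr].
\]
We call the two experiments the \emph{real world} and the \emph{ideal world}.
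\end{definition}

A construction is \emph{weakly reset indifferentiable} from an ideal cipher if, for every efficient distinguisher that may reset the simulator, there is an efficient simulator for which the advantage is negligible. In the statistical variant, efficiency refers only to the number of queries. A distinguisher that resets after every query makes the simulator stateless. Granting $r$ and unbounded computation to the simulator only strengthens our lower bounds.

Except in the proof of Corollary~\ref{cor:main}, our distinguishers remember their answers and never repeat a query. The fresh coins of a classical simulator can then be included in $r$. Such a simulator defines an oracle $H_\pi(z)=S^{\pi,\pi^{-1}}(z;r)$. It \emph{touches} the pair $(x,\pi(x))$ if it queries $\pi$ at $x$ or $\pi^{-1}$ at $\pi(x)$.

\paragraph{Probabilistic tools.}
We use Ville's inequality: a nonnegative supermartingale that starts at $1$ ever exceeds $e^{\Lambda}$ with probability at most $e^{-\Lambda}$. We also use $\E e^{a\sigma}\le e^{a^2/2}$ for a uniform sign $\sigma$.

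\section{Stateless Simulation of Ciphers}

In this section, we prove Theorem~\ref{thm:cipher} and Corollary~\ref{cor:main}.

\subsection{Recovering an Erased Value}

Write $\pi_x$ for the two-way oracle of $\pi$ with the pair $(x,\pi(x))$ erased. It answers $\bot$ to the forward query $x$ and to the inverse query $\pi(x)$.

\begin{lemma}[Erased values are hard to find]\label{lem:erased}
Let $\pi$ and $x$ be uniform. A classical algorithm that is given $x$ and makes $Q<N$ queries to $\pi_x$ outputs $\pi(x)$ with probability at most $(Q+1)/(N-Q)$. A quantum algorithm that succeeds with probability at least $1/2$ makes $\Omega(\sqrt N)$ queries.
\end{lemma}

\begin{proof}
Until a classical algorithm makes the inverse query $\pi(x)$, this value is uniform among the outputs not yet revealed, of which there are at least $N-Q$. A union bound over the queries and the final guess gives the first claim.

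For the second, we follow Ambainis' proof for permutation inversion \cite{Amb02}. Fix the best $x$. Composing $\pi$ with a random permutation of the outputs gives success probability at least $1/2$ for every $\pi$. An answer can be checked with one query, so we can amplify this to $9/10$.

The adversary theorem of \cite{Amb02} concerns a relation between inputs with different answers, in which each input has at least $m$ partners. Suppose that, whenever two related inputs differ at a query, the product of their numbers of partners that differ from them at this query is at most $\ell$. Then $\Omega(m/\sqrt\ell)$ queries are needed.

Relate $\pi$ to $\pi'$ if $y=\pi(x)$ and $y'=\pi'(x)$ have different last bits and $\pi'$ is obtained by exchanging the outputs $y$ and $y'$. Then $m=N/2$. The oracles $\pi_x$ and $\pi'_x$ differ only at the inverse queries $y,y'$ and at the forward query $\pi^{-1}(y')$. The respective products are $N/2$, $N/2$, and $1$, which gives the bound $\Omega(\sqrt N)$.
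\end{proof}

\begin{lemma}[Cycle walking]\label{lem:walk}
Let $R,R',\pi$ be permutations of $[N]$, and let $x\in U\subseteq[N]$. Suppose that $R'=R$ outside $U$ and that $R=\pi$ on $U$. Put $u_0=x$, $v_i=R'(u_i)$, and $u_{i+1}=\pi^{-1}(v_i)$. Then $v_i=\pi(x)$ for some $i<|U|$.
\end{lemma}

\begin{proof}
Since $R$ and $R'$ are permutations that agree outside $U$, we have $R'(U)=R(U)=\pi(U)$. So $\pi^{-1}\circ R'$ permutes $U$, and the cycle through $x$ has length at most $|U|$.
\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:cipher}]
The distinguisher always accepts in the real world. Let $H$ be the oracle obtained by calling $S$ once at every position, and put
\[
R=F^H,\qquad \Bad=\{u:R(u)\ne\pi(u)\},\qquad \eta=\Adv(D,S)=\E|\Bad|/N.
\]
Choose $x$ uniformly. Let $H'$ be the oracle obtained in the same way when $S$ has access to $\pi_x$, with $\bot$ replaced by $0^n$. We specify below how $H'$ is coupled with $H$. Since $F$ is a cipher, both $R$ and $R'=F^{H'}$ are permutations. Let $U$ consist of $x$ and all $u$ such that $H'$ differs from $H$ at a position queried by $F^H(u)$. Then $R'=R$ outside $U$.

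An algorithm with access to $\pi_x$ can sample $r$ and evaluate $H'$ lazily. It can therefore perform the walk of Lemma~\ref{lem:walk} with $qt+1$ queries per step, stopping when an inverse query returns $\bot$. If $W\ge\E|U|$, Markov's inequality shows that it finds $\pi(x)$ within $4W$ steps with probability at least
\begin{equation}\label{eq:walk}
\tfrac34-\E|U\cap\Bad|.
\end{equation}

\smallskip\noindent(\emph{Classical simulators}).
Use the same $r$ for $H$ and $H'$. The computation of $R(u)$ touches at most $qt$ pairs. Thus, for fixed $\pi,r,u$, at most $W=qt+1$ choices of $x$ put $u$ in $U$. It follows that $\E|U|\le W$ and $\E|U\cap\Bad|\le W\eta$. The walk makes at most $4W^2\le N/8$ queries, so by Lemma~\ref{lem:erased} it succeeds with probability at most $1/4$. Now \eqref{eq:walk} gives $\eta\ge1/(2W)$.

\smallskip\noindent(\emph{Quantum simulators}).
Fix $\pi,r,z$. For $X\subseteq[N]$, let $p_z(X)$ be the probability that $S$ outputs $1$ when the pairs with inputs in $X$ are erased. Amplitudes after $t$ queries have degree at most $t$ in the indicator variables of $X$, so $p_z$ is a polynomial of degree at most $2t$ \cite{BBC01}. Write $p=p_z(\emptyset)$. We claim that
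\begin{equation}\label{eq:sens}
s:=\sum_x\max\{0,\,p-p_z(\{x\})\}\le 8t^2\sqrt p .
\end{equation}
We symmetrize, as in the bounds of \cite{FHKL16} on the influences of bounded polynomials. Let $g(\alpha)=\E\,p_z(X)$, where each $x$ with a positive term in \eqref{eq:sens} is placed in $X$ independently with probability $\alpha$. Then $g$ maps $[0,1]$ into $[0,1]$, has degree at most $2t$, and satisfies $g(0)=p$ and $g'(0)=-s$. Two applications of Markov's inequality for polynomials give $|g'|\le4t^2$ and $|g''|\le32t^4$ on $[0,1]$. At $\alpha=s/(32t^4)\le1$ we obtain $0\le g(\alpha)\le p-s^2/(64t^4)$, which proves \eqref{eq:sens}. The same bound holds for the output $-1$.

Take independent uniform $\xi_z\in[0,1]$. Set $H(z)=1$ iff $\xi_z<p_z(\emptyset)$, and $H'(z)=1$ iff $\xi_z<p_z(\{x\})$. Let $P(z)$ be the probability, given $\pi$ and $r$, of the value that $H(z)$ actually takes. By \eqref{eq:sens}, conditioned on $(\pi,r,H)$, the expected number of $x$ for which $H'(z)\ne H(z)$ is at most $8t^2P(z)^{-1/2}$.

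Let $z_i$ be the $i$-th query of $F^H(u)$ for a uniform $u$. Given $\pi$ and $r$, its answer is independent of the earlier ones, so $\E[1/P(z_i)]\le2$. By Cauchy--Schwarz,
\[
\E|U|\le1+8\sqrt2\,qt^2\le W,\qquad
\E|U\cap\Bad|\le\eta+8qt^2\sqrt{2\eta}\le W\sqrt\eta,
\]
where now $W=13qt^2$. If $\eta<(4W)^{-2}$, then by \eqref{eq:walk} the walk succeeds with probability at least $1/2$. It makes at most $4W(qt+1)\le104q^2t^3$ queries. For small enough $c$, this contradicts Lemma~\ref{lem:erased}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The reduction to a single reset is in the spirit of \cite{BBM13}. Run $D$, then reset the simulator and repeat a uniformly chosen one of the $q$ oracle queries. Accept if $D$ accepted and the two answers agree. This distinguisher always accepts in the real world.

Suppose that it rejects with probability $\eta$ against a stateful simulator $S$. Let $S_0$ be the stateless simulator that answers each query as $S$ would immediately after a reset. With probability at least $1-(q+1)\eta$, the first stage passes its check and independent calls to $S_0$ reproduce all $q$ of its answers. Hence $\Adv(D,S_0)\le(q+1)\eta$. For polynomial $q$ and $t$, Theorem~\ref{thm:cipher} shows that $\eta$ is at least inverse polynomial.
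\end{proof}

\section{Stateless Simulation of Arbitrary Constructions}

In this section, we prove Theorems~\ref{thm:general} and~\ref{thm:separated}. Simulators are classical from now on, and $n$ is sufficiently large. We fix the parameters
\begin{gather*}
k=q+2,\qquad \lambda=\eps/50,\qquad \Lambda=\lambda^2\ln N,\qquad K=\lceil36/\lambda^2\rceil,\qquad \delta=k^{-K},\\
M=\Bigl\lfloor\frac{3\ln N}{K\ln k}\Bigr\rfloor+1,\qquad Q=\lceil\Lambda\rceil\cdot\lceil3k/\delta\rceil .
\end{gather*}
Thus $M$ and $Q$ are polynomial in $n$, and $k^M\le kN^{3/K}$.

\subsection{Observers and Records}

Add to $Z$ new positions $\inp_u$ and $\outp_v$ for all $u,v\in[N]$. The construction ignores their values. The distinguisher supplies these values from its own coins, which in the ideal world we regard as part of $r$.

On input $u$, \emph{Alice} queries $a_1=\inp_u$, then the $q$ positions $a_2,\dots,a_{k-1}$ queried by $F^H(u)$, and finally $a_k=\outp_{F^H(u)}$. On input $v$, \emph{Bob} queries $b_1=\outp_v$, then the positions queried by $G^H(v)$, and finally $b_k=\inp_{G^H(v)}$. Put $A_i=\{a_l:l\le i\}$ and $B_j=\{b_l:l\le j\}$. The triple $(u,v,H)$ is \emph{matched} if $F^H(u)=v$ and $G^H(v)=u$.

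\begin{definition}[Observers]
Let $1\le j\le k$. The state of the observer $\cO_j$ consists of the partial assignment $\gamma$ of oracle answers it has received and a list $h$ of \emph{hints} $(l,z)$ with $l\le j$. The state determines a distribution $\mu$ on runs of Bob: choose a uniform input and a uniform oracle, conditioned on the oracle extending $\gamma$ and on $b_l=z$ for every hint $(l,z)$.

A position $z\notin\dom\gamma$ is \emph{heavy} if $\mu[z\in B_j]\ge\delta$. To \emph{close}, the observer repeatedly queries the least heavy position in a fixed order on $Z$, updating $\mu$, until there is none. To \emph{process} a hint $(l,z)$, it appends the hint to $h$, queries $z$, and closes.

The \emph{run} of $\cO_j$ on $(u,v,H)$ has stages $0,1,\dots,k$. In stage $0$ the observer closes. In stage $i\ge1$, if $a_i\in B_j\setminus\dom\gamma$, it processes the hint $(l,a_i)$, where $b_l=a_i$. Otherwise it does nothing.
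\end{definition}

By construction, at the end of stage $i$ we have
\begin{equation}\label{eq:cover}
A_i\cap B_j\subseteq\dom\gamma .
\end{equation}

\begin{definition}[Records]
A \emph{record} of the run is a tuple $\rho=(j,h,\gamma,w)$ of the following form. For some $i$, the pair $(\gamma,h)$ is the state at the end of stage $i$. The \emph{supplement} $w$ is a list of at most $M$ pairs $(l,z)$ with $l\le j+1$ and $z=b_l\in A_{i+1}$.

Let $\sigma_\tau$ be the answer to the observer's $\tau$-th query, and let $\theta_\tau$ be the mean of this answer under $\mu$ just before the query. Summing over the queries and hints up to the end of stage $i$, put
\[
\gain(\rho)=\sum_\tau\ln(1+\theta_\tau\sigma_\tau),\qquad
\cost(\rho)=\sum_{(l,z)\in h}\ln\frac1{\mu[b_l=z]}+\ln\frac1{\mu[\,b_l=z\text{ for all }(l,z)\in w\,]} .
\]
For a hint, $\mu$ is taken just before that hint is given. For $w$, it is taken at the end of stage $i$.
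\end{definition}

The $\tau$-th answer has probability $(1+\theta_\tau\sigma_\tau)/2$ under $\mu$. By the chain rule, for a uniform input of Bob and a uniform oracle extending $\gamma$,
\begin{equation}\label{eq:chain}
\Pr\bigl[\,b_l=z\text{ for all }(l,z)\text{ in }h\text{ and }w\,\bigr]=e^{\gain(\rho)-\cost(\rho)}.
\end{equation}

Call $(u,v,H)$ \emph{regular} if, for every $j$, the run of $\cO_j$ makes at most $Q$ queries and receives fewer than $M$ hints, and each of its records satisfies
\begin{equation}\label{eq:regular}
\cost(\rho)-\gain(\rho)\le(1+\lambda)\ln N,\qquad \gain(\rho)\le(1+10\lambda)\ln N .
\end{equation}
Regularity can be checked with $O(kQ)$ oracle queries.

\subsection{Records in the Real World}

\begin{lemma}[Matched triples are regular]\label{lem:real}
For uniform $u$ and $H$, the probability that $(u,F^H(u),H)$ is matched but not regular is $o(1)$.
\end{lemma}

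\begin{proof}
Fix $j$. For now, cut off the run at the end of the stage containing its $M$-th hint, if there is one. The \emph{pattern} of a record consists of $j$, $i$, and the index pairs $(i',l)$ with $a_{i'}=b_l$ that describe its hints and its supplement. The number of patterns is at most
\[
k(k+1)(k^2+1)^{2M}\le k^{6M+3}\le k^9e^{\Lambda/2}.
\]

\smallskip\noindent(\emph{Three experiments}).
Fix a pattern. The observer's queries up to the end of stage $i$ can be generated in three ways.
\begin{itemize}
\item In experiment $\mathsf A$, choose $(u,H)$ uniformly. At each stage $i'$ prescribed by the pattern, give the hint $(l,a_{i'})$.
\item In experiment $\mathsf B$, choose $(v,H)$ uniformly. Give the prescribed hints $(l,b_l)$ in order, each when the previous closing ends.
\item In experiment $\mathsf{AB}$, choose $u,v,H$ independently and uniformly, and perform the run itself.
\end{itemize}
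In $\mathsf A$ and $\mathsf B$, we halt if a hint names a position already queried or if $\mu$ becomes undefined. On a triple whose run has the given pattern, the three experiments generate the same queries.

For each $H$, the matched pairs $(u,v)$ form a matching. Consider any event concerning such a run. The probability that $(u,F^H(u),H)$ is matched, has the given pattern, and satisfies the event is therefore bounded in three ways: by the probability of the event in $\mathsf A$, by its probability in $\mathsf B$, and by $N$ times its probability in $\mathsf{AB}$. We show that each of six inequalities fails with probability at most $e^{-\Lambda}$ in this sense.

\smallskip\noindent(\emph{Martingale bounds}).
Let $\cA$ be the set of $\tau$ such that the $\tau$-th query, made in stage $i'$, lies in $A_{i'-1}$. Let $\cB$ be the set of $\tau$ such that it lies in $B_j$. By \eqref{eq:cover}, $\cA\cap\cB=\emptyset$. Put $V=\sum_\tau\theta_\tau^2$. The first four inequalities are
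\begin{align}
\sum_{\tau\notin\cA}\theta_\tau\sigma_\tau&\le\lambda V/2+\Lambda/\lambda,\label{eq:a}\\
\sum_{\tau\notin\cB}\bigl(\theta_\tau+\theta_\tau^3/3\bigr)\sigma_\tau&\le\lambda V+\Lambda/\lambda,\label{eq:b}\\
\sum_{\tau\notin\cA\cup\cB}\bigl(-\theta_\tau\sigma_\tau-\theta_\tau^2/2\bigr)&\le\ln N+\Lambda,\label{eq:c}\\
V&\le4\gain+8\Lambda.\label{eq:d}
\end{align}
In $\mathsf A$, reveal $u$ at the start, and reveal the answers on $A_{i'-1}$ before stage $i'$. For $\tau\notin\cA$, the sign $\sigma_\tau$ is uniform given everything revealed so far. Hence $\exp\sum_{\tau\notin\cA}(\lambda\theta_\tau\sigma_\tau-\lambda^2\theta_\tau^2/2)$ is a supermartingale, and Ville's inequality gives \eqref{eq:a}.

In $\mathsf B$, reveal $v$ and the answers on $B_j$ at the start. The same argument gives \eqref{eq:b}, since $(\theta+\theta^3/3)^2\le2\theta^2$ for $|\theta|\le1$.

In $\mathsf{AB}$, reveal both kinds of information. The exponential of the left side of \eqref{eq:c} is a supermartingale, so \eqref{eq:c} fails there with probability at most $e^{-\Lambda}/N$.

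For \eqref{eq:d}, use $\mathsf B$ again, revealing only the observer's state. Now $\mu$ is the true conditional distribution of Bob's input and the oracle, so $\sigma_\tau$ has conditional mean $\theta_\tau$. Thus
\[
\E\bigl[(1+\theta_\tau\sigma_\tau)^{-1/2}\bigr]=\tfrac12\bigl(\sqrt{1+\theta_\tau}+\sqrt{1-\theta_\tau}\bigr)\le e^{-\theta_\tau^2/8},
\]
and $\exp(V/8-\gain/2)$ is a supermartingale. This gives \eqref{eq:d}.

\smallskip\noindent(\emph{Number of queries}).
The fifth inequality is that the observer makes at most $Q$ queries. In $\mathsf B$, given the current state, the next query lies in $B_j$ with probability at least $\delta$. At most $k$ queries can lie there. From any state, the expected number of further queries is therefore at most $k/\delta$, and the probability of $\lceil3k/\delta\rceil$ further queries is at most $1/3$. Applying this $\lceil\Lambda\rceil$ times bounds the failure probability by $e^{-\Lambda}$.

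\smallskip\noindent(\emph{Cost of the hints}).
The sixth inequality is
\begin{equation}\label{eq:f}
\cost-\gain\le\ln N+\Lambda .
\end{equation}
Run $\mathsf A$ to the end of stage $i$, and condition on $u$ and on the answers on $A_i\cup\dom\gamma$. This determines $h$, $\gamma$, and $w$, and leaves the rest of the oracle uniform. Now choose $v$ independently. By \eqref{eq:cover}, the run on $(u,v,H)$ can have the given pattern only if Bob satisfies $h$ and $w$ and $B_j$ avoids $A_i\setminus\dom\gamma$.

This event does not depend on the oracle values on $A_i\setminus\dom\gamma$, because it refers only to $b_1,\dots,b_{j+1}$, and these are determined by the answers on $B_j$. So its probability is unchanged if we condition only on $\gamma$. By \eqref{eq:chain}, it is at most $e^{\gain-\cost}$. Hence in $\mathsf{AB}$ the given pattern occurs with \eqref{eq:f} false with probability at most $e^{-\Lambda}/N$.

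\smallskip\noindent(\emph{Conclusion}).
Outside probability $6k^9e^{-\Lambda/2}=o(1)$, all six inequalities hold for all records. We use $\ln(1+s)\le s-s^2/2+s^3/3$ for $s>-1$. The $\tau$-th term of $\gain$ is then at most:
\begin{itemize}
\item its term in \eqref{eq:a}, if $\tau\in\cB$;
\item its term in \eqref{eq:b}, if $\tau\in\cA$;
\item the sum of its terms in \eqref{eq:a}, \eqref{eq:b}, and \eqref{eq:c}, otherwise.
\end{itemize}
Adding these bounds and using \eqref{eq:d},
\[
\gain\le\tfrac32\lambda V+2\Lambda/\lambda+\ln N+\Lambda\le6\lambda\gain+(1+3\lambda)\ln N .
\]
Since $\lambda\le1/100$, we get $\gain\le(1+10\lambda)\ln N$. With \eqref{eq:f}, this proves \eqref{eq:regular}.

In particular, $\cost<3\ln N<M\ln(1/\delta)$. Each hint names a position that was not heavy, so it costs more than $\ln(1/\delta)$. The $M$-th hint is therefore never given, and the run was not cut off.
\end{proof}

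\subsection{Records in the Ideal World}

The following \emph{sampler} generates candidate records from the oracle alone. It chooses $j\in\{1,\dots,k\}$, $m\in\{0,\dots,M-1\}$, and $m'\in\{1,\dots,M\}$ uniformly, and closes as $\cO_j$ does. It then repeats the following $m$ times: choose $l\in\{1,\dots,k\}$ uniformly, draw $z$ from the distribution of $b_l$ under $\mu$, and process the hint $(l,z)$. Finally, it chooses $m'$ uniform indices $l$ and draws the positions $b_l$ jointly from $\mu$ to form $w$.

The sampler aborts if a hint has $l>j$ or $z\in\dom\gamma$, if $\mu$ becomes undefined, or if it would exceed $Q$ queries. Let $\rho$ be a record of a regular triple, with nonempty supplement. On any oracle extending its assignment $\gamma$, the sampler outputs $\rho$ with probability at least
\begin{equation}\label{eq:sample}
\frac{e^{-\cost(\rho)}}{M^2k^{2M+1}}\ge N^{-\lambda}e^{-\cost(\rho)} .
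\end{equation}

\begin{lemma}[A simulator yields many records]\label{lem:ideal}
Let $S$ be a $t$-query stateless simulator, and let $p$ be the probability that $(x,\pi(x),H_\pi)$ is matched and regular. For each permutation $\pi_0$ and each $r$, there is a set $\cR$ of records that satisfy \eqref{eq:regular} and that the sampler outputs on $H_{\pi_0}$ with probability at least \eqref{eq:sample}. On average over $\pi_0$ and $r$,
\[
\E|\cR|\ge\Bigl(p-\frac{2kQt+1}{N}\Bigr)\frac{N^2}{(3Qt)^2}.
\]
\end{lemma}

\begin{proof}
Choose $\pi_0,r,x,y$ independently and uniformly. Obtain $\pi$ from $\pi_0$ by exchanging the outputs $y$ and $\pi_0(x)$. Then $\pi(x)=y$, and $(\pi,r,x)$ is uniform. Write $H=H_\pi$ and $H_0=H_{\pi_0}$. Given $\pi_0$ and $r$, the pairs
\[
e_X=(x,\pi_0(x)),\qquad e_Y=(\pi_0^{-1}(y),y)
\]
are independent uniform pairs of $\pi_0$.

For a position $z$, let $T(z)$ be the set of pairs of $\pi_0$ touched when computing $H_0(z)$. For the added positions, put $T(\inp_u)=\{(u,\pi_0(u))\}$ and $T(\outp_v)=\{(\pi_0^{-1}(v),v)\}$. In all cases $|T(z)|\le t$. Call $z$ an \emph{$X$-position} if $e_X\in T(z)$, a \emph{$Y$-position} if $e_Y\in T(z)$, and \emph{special} if it is either. The oracles $H$ and $H_0$ agree at every position that is not special.

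Call $(x,y)$ \emph{good} if the following hold:
\begin{itemize}
\item $(x,y,H)$ is matched and regular;
\item $e_X\ne e_Y$;
\item for every $j$, none of the first $Q$ queries in stage $0$ of $\cO_j$ on $H_0$ is special.
\end{itemize}
The queries in the last condition do not depend on $(x,y)$. So $(x,y)$ is good with probability at least $p-(2kQt+1)/N$.

\smallskip\noindent(\emph{Two adjacent observers}).
Fix a good pair and consider the runs on $(x,y,H)$. Stage $0$ is the same on $H$ and $H_0$, and contains no special query. Since $a_k=b_1=\outp_y$, every observer eventually queries the special position $\outp_y$, by \eqref{eq:cover}. Give $j$ the color $X$ if the first special query of $\cO_j$ is an $X$-position, and the color $Y$ otherwise.

Since $\delta>1/N$, the observer $\cO_1$ queries only $\outp_y$, so $1$ has color $Y$. Since $a_1=b_k=\inp_x$, the first query of $\cO_k$ after stage $0$ is $\inp_x$, so $k$ has color $X$. Hence there are $j,j'$ of different colors with $|j-j'|=1$. Name them so that the first special query of $\cO_j$ occurs in stage $i+1$ and that of $\cO_{j'}$ occurs in no later stage.

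Let $(\gamma,h)$ be the state of $\cO_j$ at the end of stage $i$. Let $w$ consist of the hint given to $\cO_j$ in stage $i+1$, followed by all hints given to $\cO_{j'}$ up to that stage. There are at most $M$ such pairs. Each has index $l\le j+1$ and a position in $A_{i+1}$. Thus $\rho(x,y)=(j,h,\gamma,w)$ is a record, and it satisfies \eqref{eq:regular}. No position in $\dom\gamma$ is special, so $H_0$ extends $\gamma$ and \eqref{eq:sample} applies to $H_0$.

\smallskip\noindent(\emph{Decoding}).
Fix $\pi_0$ and $r$, and suppose that we are given $\rho=\rho(x,y)$. Replay $\cO_j$ with the hints in $h$ followed by the first pair of $w$. Replay $\cO_{j-1}$ and $\cO_{j+1}$, when they exist, with the remaining pairs of $w$. In each replay, answer queries from $H_0$ and give the next hint whenever a closing ends. Stop after $Q$ queries, or when the replay becomes undefined.

The replays of $\cO_j$ and $\cO_{j'}$ follow the true runs up to and including the position of their first special query. We thus obtain at most $3Q$ positions, among them an $X$-position and a $Y$-position. Their sets $T(z)$ contain at most $3Qt$ pairs in total, including both $e_X$ and $e_Y$. Consequently, each record arises from at most $(3Qt)^2$ good pairs. Take $\cR=\{\rho(x,y):(x,y)\text{ is good}\}$.
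\end{proof}

\subsection{The Distinguishers}

We use two tests.

\smallskip\noindent\textbf{Test 1.}
Choose $x$ uniformly and ask for its encryption $y$. If the decryption oracle does not return $x$ on input $y$, accept. Otherwise, use the public oracle $H$ to check that $(x,y,H)$ is matched and regular, and accept if it is.

\smallskip\noindent\textbf{Test 2.}
Run the sampler on the public oracle. If it outputs $\rho$, reject with probability $\min\{1,e^{\gain(\rho)}/N^{1+10\lambda}\}$. In all other cases, accept.

\smallskip
By Lemma~\ref{lem:real}, Test 1 accepts in the real world with probability $1-o(1)$. In the ideal world it accepts with the probability $p$ of Lemma~\ref{lem:ideal}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In the real world, each answer received by the sampler is a fresh uniform sign. So $e^{\gain}=\prod_\tau(1+\theta_\tau\sigma_\tau)$ is a nonnegative martingale, and Test 2 rejects with probability at most $1/N$.

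In the ideal world, the public oracle is distributed as $H_{\pi_0}$. By \eqref{eq:regular} and \eqref{eq:sample}, each $\rho\in\cR$ contributes at least
\[
N^{-\lambda}e^{-\cost(\rho)}\cdot\frac{e^{\gain(\rho)}}{N^{1+10\lambda}}\ge N^{-2-12\lambda}
\]
to the rejection probability of Test 2. Put $\omega=N^{-\eps/2}$. If $p\ge1/2$ and $t\le N^{\eps/8}$, then Lemma~\ref{lem:ideal} shows that Test 2 rejects with probability at least
\[
\frac{N^{-12\lambda}}{27Q^2t^2}\ge\frac{N^{-0.49\eps}}{27Q^2}\ge\omega .
\]

Let $D$ run Test 1 with probability $\omega$ and Test 2 otherwise. Test 1 accepts in the real world with probability at least $3/4$. If $p<1/2$, then $\Adv(D,S)\ge\omega/4-1/N$. If $p\ge1/2$, then
\[
\Adv(D,S)\ge-\omega/4+(1-\omega)\omega-1/N\ge\omega/4-1/N .
\]
In both cases the advantage is at least $N^{-\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separated}]
Assign level $1$ to the positions $\inp_u$, level $i+1$ to those in $Z_i$, and level $k$ to the positions $\outp_v$. Then $a_i$ always has level $i$. Modify the observers and the sampler so that, when closing after a hint, they query only heavy positions whose level is at least that of the hinted position. Stage $0$ is unchanged.

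The closing rule is still determined by the state, and \eqref{eq:cover} still holds. A hint in stage $i$ still names a position that is not heavy, since level $i$ was eligible in the preceding closing. Therefore the proofs of Lemmas~\ref{lem:real} and~\ref{lem:ideal} remain valid.

Moreover, a query in stage $i$ now has level at least $i$, so $\cA=\emptyset$. In experiment $\mathsf A$, every answer is then a fresh uniform sign and $e^{\gain}$ is a martingale. We may replace \eqref{eq:a}--\eqref{eq:d} by the single inequality $\gain\le\Lambda$. Lemma~\ref{lem:real} thus holds with the second condition of \eqref{eq:regular} strengthened to $\gain(\rho)\le\lambda\ln N$.

Let $D$ be Test 1 with this notion of regularity. It accepts in the real world with probability $1-o(1)$. Every record in $\cR$ now has cost at most $(1+2\lambda)\ln N$. The output probabilities of the sampler sum to at most $1$, so \eqref{eq:sample} gives $|\cR|\le N^{1+3\lambda}$. By Lemma~\ref{lem:ideal}, the acceptance probability in the ideal world satisfies
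\[
p\le\frac{2kQt+1}{N}+\frac{9Q^2t^2}{N^{1-3\lambda}} .
\]
This is $o(1)$ for $t\le N^{1/2-\eps}$.
\end{proof}

\end{document}
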